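\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,microtype}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ED}{\operatorname{WED}}
\newcommand{\near}{\operatorname{near}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gap}{\bot}
\newcommand{\eps}{\varepsilon}
\newcommand{\softO}{\widetilde O}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}

\title{A Simple $(3+\varepsilon)$-Approximation for\\
Weighted Edit Distance over Arbitrary Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mader, Tavasoli, and Wang~\cite{MTW} proved that, for any metric on the
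symbols, the weighted edit distance of two strings of total length $n$ can be
approximated within a factor $3+\eps$ in $\softO(n^{7/4}/\eps^8)$ time, with
failure probability at most $n^{-10}$. We give a short, self-contained proof
of their theorem, with running time $\softO(n^{7/4}/\eps^2)$. The algorithm
consists of three sampling steps and one dynamic program. It uses no distance
guesses, no cost thresholds, no rounding of endpoints, and no recursive search
for the optimal alignment.
\end{abstract}

\section{Introduction}

Levenshtein's edit distance~\cite{Lev} counts the single-character insertions,
deletions, and substitutions that separate two strings. A count is too crude
when some symbols resemble each other or matter more than others. One then
prices the edits by a metric on the symbols.

To be precise, the input is a pair of strings $X,Y\in\Sigma^*$ of total length
$n$, together with a metric $\rho$ on $\Sigma\cup\{\gap\}$, where $\gap$
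stands for a gap. Replacing $\sigma$ by $\tau$ costs $\rho(\sigma,\tau)$, and
inserting or deleting $\sigma$ costs $g(\sigma)=\rho(\sigma,\gap)$, the
\emph{gap cost} of $\sigma$. The cost of a cheapest edit sequence from $X$ to
$Y$ is their \emph{weighted edit distance} $\ED(X,Y)$. Nothing is assumed
about the numerical range of $\rho$.

\paragraph{Exact computation.}
Dynamic programming (DP) finds $\ED(X,Y)$ in $O(n^2)$ time~\cite{WF}. Backurs
and Indyk~\cite{BI} showed that a smaller exponent, even for unit costs, would
refute the Strong Exponential Time Hypothesis.

\paragraph{Unit-cost approximation.}
Boroujeni et al.~\cite{BEGHS} applied the triangle inequality to short windows
to obtain a constant factor in strongly subquadratic quantum time.
Chakraborty, Das, Goldenberg, Kouck\'y, and Saks~\cite{CDGKS} achieved this
classically. The factor was lowered to $3+\eps$ by Andoni~\cite{And} and by
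Goldenberg, Rubinstein, and Saha~\cite{GRS}. A recent preprint announces a
$(1+\eps)$-approximation in almost-linear time~\cite{OAI}.

\paragraph{Arbitrary metrics.}
For strings of equal length, Kuszmaul~\cite{Kus} obtained the factor
$O(n^\alpha)$ in $\softO(n^{2-\alpha})$ time. Mader, Tavasoli, and
Wang~\cite{MTW} reached $3+\eps$ in $\softO(n^{7/4}/\eps^8)$ time. They derive
distance guesses from a rough estimate and scan a sequence of thresholds for
each guess. At each threshold they round endpoints to a grid and run a dense
phase and a recursive sparse phase. Independently, Das, Kipouridis, and
Kociumaka~\cite{DKK} obtained the time bound $\softO(n^{8/5}/\eps^{16/5})$.
They use distance guesses, a cover of the edit grid by rectangles, windows
organized by total gap cost, a hierarchical search, and a planar distance
oracle. Building on both papers, Gorbachev~\cite{Gor} achieved the factor $3$
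in $\softO(n^{40/21})$ time.

\paragraph{Our contribution.}
We give a simpler proof of the main theorem of~\cite{MTW}. The dependence on
$\eps$ improves as a by-product. We do not match the exponent $8/5$
of~\cite{DKK}.

\begin{theorem}\label{thm:main}
Given $X$, $Y$, $\rho$, and $0<\eps\le1$, a randomized algorithm computes in
worst-case time $\softO(n^{7/4}/\eps^2)$ the cost of an edit sequence from $X$
to $Y$. With probability at least $1-n^{-10}$, this cost is at most
$(3+\eps)\ED(X,Y)$.
\end{theorem}

As in~\cite{MTW}, the two lengths may differ, and neither the alphabet size
nor the range of the costs affects the running time. The proof assumes only
textbook facts about the quadratic DP.

Most of the ingredients are known. Nearest sampled centers and sampling in
proportion to radii come from Andoni's scheme~\cite{And}, in the form used
in~\cite{DKK}. Using a short sampled window to locate a longer match is due
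to~\cite{CDGKS}. Ignoring cheap characters is Kuszmaul's idea~\cite{Kus}, and
Lemma~\ref{lem:restrict} is the version of it in~\cite{DKK}. Surrogates
assembled from substrings of the other input appear in~\cite{FHRS} and, for
curves, in~\cite{HO}. Lemma~\ref{lem:center-step} is the classical technique
of boundary distance tables and monotone matrix
search~\cite{AALM,Sch,SMAWK,HLLW}, which Gorbachev~\cite{Gor} also applies to
centers. The blocks of Section~\ref{sec:blocks} are a simple case of shallow
cuttings built by random sampling~\cite{Mat}.

The new step is to sample and rank these blocks in place of individual
substrings of $Y$. One block holds all that matters for a long stretch of the
optimal alignment, so no hierarchy is needed to follow that alignment. The
blocks depend only on the order of the gap costs, so no scale has to be
guessed.

\section{Overview}\label{sec:overview}

Let $d\approx n^{1/4}$, and ignore $\eps$ and logarithms for now. Cut $X$ into
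\emph{strips} of length $d^2$, and cut each strip into \emph{windows} of
length $d$. An optimal alignment maps a strip $S$ to a substring $y$ of $Y$.
We want to cross $S$ at cost about $3\ED(S,y)$ without knowing $y$.

\paragraph{Blocks.}
Although $y$ may be very long, little is lost by inserting all but its
$O(d^2)$ most expensive characters. We build about $n/d^2$ subsequences of $Y$
of length $O(d^2)$, called blocks, so that some block $B$ contains these
characters. We can afford to compare each strip with about $d$ blocks.

\paragraph{Centers.}
Let $Z$ be the concatenation of a random $1/d$ fraction of the blocks. The
substring of $Z$ closest to a window is its center, and its distance from the
window is the radius. Since $Z$ is short, we can preprocess it so that the DP
crosses any center in near-linear time. Crossing $S$ by way of its centers
costs at most $\ED(S,y)+2R$, where $R$ is the total radius of its windows.

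\paragraph{Two cases.}
Sample a few windows of $S$ in proportion to their radii, and compare $S$ with
the $d$ blocks nearest to each of them. If $B$ is among these blocks, we cross
$S$ almost optimally. Otherwise, almost all of $R$ comes from windows that do
not have $B$ among their $d$ nearest blocks. Such a window is at least as
close to $Z$ as to $B$, because $Z$ contains one of those $d$ blocks. Hence
$R$ is at most about $\ED(S,y)$, and the centers give the factor three.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:algorithm} states
the algorithm. Section~\ref{sec:blocks} constructs the blocks, and
Section~\ref{sec:transitions} implements the steps of the DP.
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Positions are numbered from zero. For a set $B$ of positions, $Y[B]$ is the
subsequence of $Y$ at those positions. For $B=\{a,\ldots,e-1\}$ we write
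$Y[a\dd e)$. Substrings are contiguous and may be empty. We assume that $X$
and $Y$ are nonempty and that $\eps\ge n^{-1/4}$, since otherwise the exact DP
meets the time bound. Factors polylogarithmic in $n$ are hidden by $\softO$.

The model is that of~\cite{MTW}: a query to $\rho$, or an arithmetic operation
or comparison on costs, takes constant time. All random draws are independent.
They need only give each outcome at least half of its stated
probability.\footnote{Random bits therefore suffice. For probabilities
$p_1,\ldots,p_t$, take a power of two $G\in[t,2t)$. Write outcome $j$ in
$\lceil Gp_j\rceil$ cells of an array of length $2G$, fill the other cells
with arbitrary outcomes, and read a uniform cell. The array is built by
counting in $O(t)$ steps.} Put $\lambda=\lceil26\ln n\rceil$. Then
$\lceil\lambda/p\rceil$ draws all miss a set of stated probability at least
$p$ with probability at most
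\begin{equation}\label{eq:hit}
 (1-p/2)^{\lambda/p}\le\exp(-\lambda/2)\le n^{-13}.
\end{equation}

\subsection{Alignments}

The \emph{alignment graph} of strings $U,V$ is a grid with rows
$0,\ldots,|U|$ from top to bottom and columns $0,\ldots,|V|$ from left to
right. From $(i,j)$, an edge down deletes $U[i]$, an edge to the right inserts
$V[j]$, and a diagonal edge to $(i+1,j+1)$ replaces $U[i]$ by $V[j]$. Each
edge has the cost of its edit. An \emph{alignment} is a path from $(0,0)$ to
$(|U|,|V|)$, and the cheapest one costs $\ED(U,V)$~\cite{WF}. Edit sequences
can be reversed and concatenated, so $\ED$ is symmetric and obeys the triangle
inequality. Cutting an alignment at a row gives
\begin{equation}\label{eq:split}
 \ED(U_1U_2,V)=\min_{V=V_1V_2}\bigl(\ED(U_1,V_1)+\ED(U_2,V_2)\bigr).
\end{equation}
For nonempty strings $U,V$, let
\[
 \near(U,V)=\min\{\ED(U,C):C\text{ is a substring of }V\}.
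\]
This is the distance from the top row to the bottom row of the alignment
graph. The DP finds it, with the endpoints of a minimizing $C$, in $O(|U||V|)$
time~\cite{Sel}.

\subsection{Restricted distance and transitions}

For a set $B$ of positions of $Y$, let $\ED_B(U,Y[a\dd e))$ be the least cost
of an alignment of $U$ with $Y[a\dd e)$ that uses diagonal edges only at
positions in $B$. The characters outside $B$ must thus be inserted.

A \emph{cost vector} is a function $f:\{0,\ldots,|Y|\}\to\mathbb R$. Our DP
updates cost vectors by two kinds of \emph{transitions}:
\begin{align*}
 (f\otimes U)(e)&=\min_{0\le a\le e}\bigl(f(a)+\ED(U,Y[a\dd e))\bigr),\\
 (f\otimes_BU)(e)&=\min_{0\le a\le e}\bigl(f(a)+\ED_B(U,Y[a\dd e))\bigr).
\end{align*}
By~\eqref{eq:split},
\begin{equation}\label{eq:assoc}
 f\otimes(U_1U_2)=(f\otimes U_1)\otimes U_2.
\end{equation}

\section{Main algorithm}\label{sec:algorithm}

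Set
\[
 \delta=\eps/7,\qquad d=\lceil n^{1/4}\rceil,\qquad
 m=d^2+\lceil d^2/\delta\rceil.
\]
Thus $m=\Theta(\sqrt n/\eps)$, which is $O(n^{3/4})$. Cut $X$ into
\emph{strips} $S_1,\ldots,S_q$ of length $d^2$, and cut each strip into
\emph{windows} of length $d$. The last strip and its last window may be
shorter.

Section~\ref{sec:blocks} constructs a list $\cB$ of nonempty sets of positions
of $Y$, called \emph{blocks}. For a window $x$, let $\cN(x)$ consist of the
$d$ blocks $B$ with the smallest values of $\near(x,Y[B])$, with ties broken
by the order of the list. If $|\cB|\le d$, let $\cN(x)=\cB$.
Algorithm~\ref{alg:main} computes $\cN(x)$ only for the windows that it draws.

\begin{algorithm}[H]
\caption{Approximating $\ED(X,Y)$}\label{alg:main}
\begin{algorithmic}[1]
\State Build the blocks $\cB$\label{line:blocks}
\State Draw $\lceil\lambda|\cB|/d\rceil$ uniform blocks $B$, and concatenate
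 the strings $Y[B]$ into $Z$\label{line:Z}
\For{each window $x$}
 \State Compute its \emph{radius} $r(x)=\near(x,Z)$
 \State Choose as its \emph{center} a substring of $Z$ at distance $r(x)$ from $x$
\EndFor
\State Let $f_0(e)$ be the cost of inserting $Y[0\dd e)$, for $0\le e\le|Y|$
\For{$i=1,\ldots,q$}
 \State $C_i\gets$ the concatenation, in order, of the centers of the windows of $S_i$
 \State $R_i\gets$ the sum of their radii
 \State If $R_i>0$, draw $\lceil\lambda/\delta\rceil$ windows $x$ of $S_i$
  with probabilities $r(x)/R_i$\label{line:windows}
 \State $\cL_i\gets$ the union of $\cN(x)$ over the windows just drawn (empty if $R_i=0$)
 \State $f_i\gets$ the pointwise minimum of $R_i+(f_{i-1}\otimes C_i)$ and all
  $f_{i-1}\otimes_BS_i$ with $B\in\cL_i$\label{line:dp}
\EndFor
\State \Return $f_q(|Y|)$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:sound}
On every execution, $f_i(e)$ is the cost of an edit sequence from
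$S_1\cdots S_i$ to $Y[0\dd e)$.
\end{lemma}
\begin{proof}
This holds for $i=0$. In line~\ref{line:dp}, $f_i(e)$ is some $f_{i-1}(a)$
plus either $\ED_B(S_i,Y[a\dd e))$ or $R_i+\ED(C_i,Y[a\dd e))$. Both are costs
of edit sequences from $S_i$ to $Y[a\dd e)$. For the second, begin by turning
every window into its center.
\end{proof}

\section{Candidate blocks}\label{sec:blocks}

Call one position of $Y$ \emph{heavier} than another if its character has the
larger gap cost, with ties broken by index. A set $B$ \emph{covers} an
interval $I$ of positions if it contains the $\min\{m,|I|\}$ heaviest
positions of $I$. The list $\cB$ has two kinds of blocks.
\begin{enumerate}[leftmargin=*]
\item For each integer $j\ge0$ with $jm<|Y|$, one block consists of the
positions of $Y$ in $[jm,jm+3m)$.
\item Draw $\lceil\lambda n/m\rceil$ uniform positions of $Y$. The block of a
drawn position $p$ consists of $p$ and, on each side of $p$, the $2m$ closest
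positions that are heavier than $p$ (all of them if there are fewer).
\end{enumerate}
There are $\softO(n/m)$ blocks. Each has at most $4m+1$ positions and is found
by one scan of $Y$. In particular, their total size is $\softO(n)$.

\begin{lemma}\label{lem:cover}
Any fixed interval $I$ is covered by some block with probability at least
$1-n^{-13}$.
\end{lemma}
\begin{proof}
If $|I|\le2m$, a block of the first kind contains $I$. Otherwise, rank the
positions of $I$ from heaviest to lightest. By~\eqref{eq:hit}, except with
probability $n^{-13}$ we draw some $p\in I$ with rank in $(m,2m]$. Fewer than
$2m$ positions of $I$ are heavier than $p$. Since $I$ is an interval, they are
the closest heavier positions on their respective sides, so they lie in the
block of $p$. They include the $m$ heaviest positions of $I$.
\end{proof}

A covering block is almost as useful to a strip as the entire interval.

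\begin{lemma}\label{lem:restrict}
If $|U|\le d^2$ and $B$ covers $I$, then
$\ED_B(U,Y[I])\le(1+2\delta)\ED(U,Y[I])$.
\end{lemma}
\begin{proof}
If $|I|\le m$, then $I\subseteq B$ and the two distances agree. Otherwise, let
$\theta$ be the least gap cost among the $m$ heaviest positions of $I$. An
optimal alignment has at most $d^2$ diagonal edges, so it inserts at least
$m-d^2\ge d^2/\delta$ of these positions. Hence
$d^2\theta\le\delta\ED(U,Y[I])$.

Whenever this alignment replaces $\sigma$ by a character $\tau$ at a position
outside $B$, delete $\sigma$ and insert $\tau$ instead. By the triangle
inequality, the cost grows by
\[
 g(\sigma)+g(\tau)-\rho(\sigma,\tau)\le2g(\tau)\le2\theta.
\]
There are at most $d^2$ such changes, so they add at most
$2\delta\ED(U,Y[I])$.
\end{proof}

\section{Computing the transitions}\label{sec:transitions}

Both kinds of transitions are computed exactly, by standard deterministic
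methods.

\subsection{Transitions through a block}

\begin{lemma}\label{lem:block-step}
For a strip $S$ and a block $B$, the vector $f\otimes_BS$ can be computed in
$O(n+|S||B|)$ time.
\end{lemma}
\begin{proof}
In the alignment graph of $S$ and $Y$, keep the top and bottom rows. For each
$p\in B$, also keep columns $p$ and $p+1$, their vertical edges, and the
diagonal edges between them. In every row, join consecutive kept vertices by
an edge that inserts the characters between them. Its cost is a difference of
prefix sums. Finally, join each top vertex $(0,a)$ to $(|S|,a)$ by an edge
that deletes all of $S$. This acyclic graph has size $O(n+|S||B|)$.

Every path from $(0,a)$ to $(|S|,e)$ in it is an alignment allowed by
$\ED_B(S,Y[a\dd e))$. Conversely, consecutive insertions and deletions in an
allowed alignment can be reordered at no cost. If there is a diagonal edge,
move every run of deletions next to one, and hence into a kept column. If
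there is none, use the edge that deletes $S$. In both cases we obtain a path
of the graph. One shortest-path pass with initial values $f$ on the top row
therefore leaves $f\otimes_BS$ on the bottom row.
\end{proof}

\subsection{Transitions through a center}

\begin{lemma}\label{lem:center-step}
Let $Z$ be a nonempty string and $\ell=|Y|+|Z|$. After
$O(|Z|\ell\log^2\ell)$ preprocessing time, $f\otimes C$ can be computed in
$O(\ell\log^2\ell)$ time for any cost vector $f$ and any substring $C$ of $Z$
given by its endpoints.
\end{lemma}
\begin{proof}
Append arbitrary symbols to both strings so that $|Z|$ is a power of two
dividing $|Y|$, and extend $f$ by zeros. This multiplies $|Z|$ and $\ell$ by
$O(1)$ and does not affect the original columns. For every power of two
$h\le|Z|$, divide the alignment graph of $Z$ and $Y$ into $h\times h$
\emph{tiles}, with neighbors sharing a side.

The \emph{inputs} of a rectangle are the vertices on its left and top sides,
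and its \emph{outputs} are those on its bottom and right sides. Order both
from the bottom-left corner to the top-right corner. To \emph{propagate}
finite values $\varphi$ on the inputs is to compute
$\min_u(\varphi(u)+\dist(u,v))$ for each output $v$. The \emph{table} of a
tile lists $\dist(u,v)\in[0,\infty]$ for all its inputs $u$ and outputs $v$.

\emph{Propagation.}
Suppose a tile's table is known. For inputs $u<u'$ and outputs $v<v'$,
planarity forces a path from $u$ to $v'$ to meet a path from $u'$ to $v$.
Exchanging their tails gives
\[
 \dist(u,v)+\dist(u',v')\le\dist(u,v')+\dist(u',v).
\]
Find by a scan a best input $u^*$ for the middle output $v^*$. The distance
$\dist(u^*,v^*)$ is finite, since the top-left corner reaches every output. By
the inequality, no input after $u^*$ beats $u^*$ for an output before $v^*$,
and no input before $u^*$ beats it for an output after $v^*$. Recursing on the
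two halves propagates through the tile in $O(h\log\ell)$ time. A rectangle
made of $t$ such tiles takes $O(th\log\ell)$ time: process the tiles in
row-major order, giving each input the least value known for it.

\emph{Preprocessing.}
Let $W$ exceed the total cost of all edges. The tables for $h=1$ are
immediate. For each input $u$ of a tile of side $2h$, give $u$ the value $0$
and the other inputs the value $W$, and propagate through the four subtiles.
The results below $W$ are the distances from $u$, and the other outputs are
unreachable from $u$. This takes $O(h^2\log\ell)$ time per tile, and thus
$O(|Z|\ell\log\ell)$ time for each of the $O(\log\ell)$ side lengths.

\emph{Queries.}
An empty $C$ needs only one scan of $f$. Otherwise, split $C$ into
$O(\log\ell)$ pieces $Z[jh\dd(j+1)h)$, where each $h$ is a power of two.
By~\eqref{eq:assoc}, we may apply the pieces one after another. A piece
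corresponds to a row of $|Y|/h$ tiles. Put the current vector $f$ on its top
side, and give the remaining inputs the value $f(0)+W$, which is too large to
matter. Propagation yields the next vector on the bottom side in
$O(\ell\log\ell)$ time.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Approximation guarantee}

By~\eqref{eq:split}, we can fix $0=z_0\le z_1\le\cdots\le z_q=|Y|$ such that,
with
\[
 I_i=[z_{i-1},z_i),\qquad y_i=Y[I_i],\qquad D_i=\ED(S_i,y_i),
\]
we have $\sum_iD_i=\ED(X,Y)$. We need one property from each sampling step.

\begin{lemma}\label{lem:sampling}
With probability at least $1-n^{-10}$, all of the following hold.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Every $I_i$ is covered by a block. Let $B_i$ be the first such block in
$\cB$.
\item For every window $x$, some block of $\cN(x)$ is drawn in
line~\ref{line:Z}.
\item For every $i$, if the windows $x$ of $S_i$ with $B_i\in\cN(x)$ have
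total radius greater than $\delta R_i$, then $B_i\in\cL_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each item consists of at most $n$ conditions. We show that each condition
fails with probability at most $n^{-13}$. For (i), this is
Lemma~\ref{lem:cover}.

Now fix an outcome of line~\ref{line:blocks} that satisfies (i). It determines
all $B_i$ and $\cN(x)$. Item (ii) is certain if $|\cB|\le d$, and otherwise we
apply~\eqref{eq:hit} with $p=d/|\cB|$.

Next fix $Z$, which determines the radii. Under the hypothesis of (iii),
apply~\eqref{eq:hit} with $p=\delta$. Except with probability $n^{-13}$,
line~\ref{line:windows} draws a window $x$ with $B_i\in\cN(x)$, and then
$B_i\in\cL_i$.

Since $n\ge2$, the total failure probability is at most $3n^{-12}\le n^{-10}$.
\end{proof}

\begin{lemma}\label{lem:strip}
If (i)--(iii) hold, then $f_i(z_i)\le f_{i-1}(z_{i-1})+(3+\eps)D_i$ for every
$1\le i\le q$.
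\end{lemma}
\begin{proof}
Lemma~\ref{lem:restrict} gives $\ED_{B_i}(S_i,y_i)\le(1+2\delta)D_i$. If
$B_i\in\cL_i$, the term $f_{i-1}\otimes_{B_i}S_i$ in line~\ref{line:dp} proves
the claim.

Suppose that $B_i\notin\cL_i$. By (iii), the windows $x$ of $S_i$ with
$B_i\notin\cN(x)$ have total radius at least $(1-\delta)R_i$. For such a
window, (ii) gives a block $B\in\cN(x)$ for which $Y[B]$ is a substring of
$Z$. Therefore
\[
 r(x)=\near(x,Z)\le\near(x,Y[B])\le\near(x,Y[B_i]).
\]
It follows that
\[
 (1-\delta)R_i
 \le\sum_{x\text{ window of }S_i}\near(x,Y[B_i])
 \le\ED(S_i,Y[B_i\cap I_i])
 \le\ED_{B_i}(S_i,y_i)
 \le(1+2\delta)D_i.
\]
The second inequality holds by~\eqref{eq:split}, because $Y[B_i\cap I_i]$ is a
substring of $Y[B_i]$. For the third, remove from a restricted alignment the
insertions at positions outside $B_i$.

Since $\ED(C_i,S_i)\le R_i$, the triangle inequality now gives
\[
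 R_i+\ED(C_i,y_i)\le2R_i+D_i
 \le\Bigl(3+\frac{6\delta}{1-\delta}\Bigr)D_i\le(3+\eps)D_i,
\]
where we used $\delta=\eps/7\le1/7$. The term $R_i+(f_{i-1}\otimes C_i)$ in
line~\ref{line:dp} proves the claim.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:sound}, the output is always the cost of an edit sequence
from $X$ to $Y$. Since $f_0(0)=0$, Lemmas~\ref{lem:sampling}
and~\ref{lem:strip} show that, with probability at least $1-n^{-10}$,
\[
 f_q(|Y|)\le(3+\eps)\sum_iD_i=(3+\eps)\ED(X,Y).
\]

For the running time, note that there are $O(n^{1/2})$ strips and $O(n^{3/4})$
windows, and that $|Z|=\softO(n/d+m)=\softO(n^{3/4})$. The following bounds
hold on every execution.
\begin{itemize}[leftmargin=*]
\item Building the blocks takes $\softO(n^2/m)=\softO(n^{3/2})$ time.
\item Finding all centers and preprocessing $Z$ for
Lemma~\ref{lem:center-step} take $\softO(n|Z|)=\softO(n^{7/4})$ time.
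\item By~\eqref{eq:assoc}, the vectors $f_{i-1}\otimes C_i$ require one
application of Lemma~\ref{lem:center-step} per window. Each takes $\softO(n)$
time, for a total of $\softO(n^{7/4})$.
\item Line~\ref{line:windows} draws $\softO(n^{1/2}/\eps)$ windows in all. The
blocks have total size $\softO(n)$, so computing one set $\cN(x)$ takes
$\softO(dn)$ time. The total is $\softO(n^{7/4}/\eps)$.
\item Each drawn window contributes at most $d$ blocks, so
$\sum_i|\cL_i|=\softO(n^{3/4}/\eps)$. By Lemma~\ref{lem:block-step}, each of
the corresponding transitions takes $O(n+d^2m)=O(n/\eps)$ time. The total is
$\softO(n^{7/4}/\eps^2)$.
\end{itemize}
These bounds add up to $\softO(n^{7/4}/\eps^2)$.
\end{proof}

\section*{AI Disclosure.}
This paper, including its proofs, was produced by Claude, an AI system made by
Anthropic.

\end{document}
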